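# A short proof of the existence and uniqueness of minimal representations of sum- and max-infinitely divisible processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko and Stoev proved that a sum- or max-infinitely divisible process which is separable in probability has a unique minimal spectral representation on a Borel space. They also proved that, for a stationary and stochastically continuous process, this representation is generated by a unique measurable measure-preserving flow. We give a short proof of these results which treats sums and maxima together. The spectral measure is obtained from finite measures by Kolmogorov's theorem. The isomorphism between two representations and the flow are both given by an explicit formula. No infinite-dimensional Lévy or exponent measure is assumed, and the point realization theorems of Sikorski and Mackey are not used.

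*Keywords:* exponent measure; infinitely divisible process; Lévy measure; max-infinitely divisible process; measure-preserving flow; minimality; spectral representation

## 1. Introduction

Let $X=\{X(t),t\in T\}$ be a real-valued process. Suppose that, for each $n$, its law is that of the sum of $n$ i.i.d. processes. Then $X$ is *infinitely divisible* (i.d.). With the pointwise maximum in place of the sum, one obtains the *max-infinitely divisible* (max-i.d.) processes. Apart from a Gaussian component, processes of both kinds are built by integrating deterministic functions $f_t$ against a Poisson point process. One would like to know to what extent $X$ determines the family $\{f_t\}$.

For stable processes this question was answered by Hardin [9] and Rosiński [16] by means of minimal representations, and for max-stable processes by de Haan and Pickands [5]. Kabluchko and Stoev [10] settled the general case. They showed that minimal representations exist, that they are unique up to isomorphism, and that in the stationary case they come from a unique flow.

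The proof in [10] starts from the infinite-dimensional measures of Maruyama [14] and Vatan [21]. It passes to uncountable $T$ by showing that the stochastic integral is a homeomorphism on a complete space of integrands, relying on Balkema *et al.* [2] for maxima. Uniqueness is proved separately for sums and maxima, and goes through an isomorphism of measure algebras and a theorem of Sikorski [20]. Measurability of the flow is obtained from a criterion for measurable modifications and a theorem of Mackey [13]. Later, Rosiński [18] constructed the Lévy measure of an arbitrary i.d. process, separable or not, and characterized its $\sigma$-finiteness. This gives another route to the spectral measure in the sum case.

In this paper we prove the same theorems from the finite-dimensional theory and textbook measure theory. There are two main steps.

* Multiplying the finite-dimensional Lévy or exponent measures by a weight which vanishes at $x_t=0$ makes them finite and projective. A mixture of their Kolmogorov extensions gives both existence and uniqueness of the spectral measure on $\mathbb R^T$.
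* On a Borel space, minimality allows one to recover a point $\omega$ from its path $(f_t(\omega))_{t\in T}$ by a measurable map $H$. Applied to the paths of another representation, $H$ gives the isomorphism. Applied to shifted paths, it gives the flow, which is then jointly measurable by construction.

After the finite-dimensional facts are recalled, sums and maxima are distinguished only in one short estimate, Proposition 2.6.

Several ingredients have precedents. Eisenbaum [7] expressed the Lévy measure of a nonnegative i.d. process as a mixture of size-biased laws; see also Eisenbaum and Rosiński [8], and Bladt *et al.* [4] for tail measures. We use a formula of this type to construct the measure. The map $H$ comes from the classical Doob–Dynkin lemma and is related to the descriptions of minimality for stable processes in [17]. Avraham-Re'em and Roy [1] use the same lemma, with limits along a countable index set, to place separable processes on standard probability spaces. The exhaustion argument in Lemma 4.2 and the passage from uniqueness to the group law follow [10].

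*Outline.* Section 2 contains the definitions and states the existence and uniqueness theorems. Section 3 derives the flow representation from them. The results of Section 2 are proved in Section 4. We do not revisit the ergodic decompositions and the models studied in [10].

## 2. Spectral representations of max-i.d. and i.d. processes

Throughout, $I$ and $J$ are finite nonempty subsets of $T$, and $X_I=(X(t))_{t\in I}$. The space $\mathbb R^T$ carries the product $\sigma$-algebra, so that every measurable real function on it depends on only countably many coordinates $x_t$. Representations are defined on nonempty $\sigma$-finite measure spaces $(\Omega,\mathcal B,\mu)$. For a family $\{f_t,t\in T\}$ of measurable real functions on $\Omega$, put
$$F(\omega)=(f_t(\omega))_{t\in T},\qquad F_I(\omega)=(f_t(\omega))_{t\in I}.$$
We write $wm$ for the measure with density $w$ with respect to $m$.

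### 2.1. The max-i.d. case

As in [10], a max-i.d. process is normalized by $\operatorname{essinf}X(t)=0$ for all $t$. Suppose that $f_t\ge0$ a.e. and $\mu\{f_t>\varepsilon\}<\infty$ for all $t$ and all $\varepsilon>0$. The family $\{f_t\}$ is a *spectral representation* of $X$ if $X$ has the law of $\{\sup_{u\in\Pi}f_t(u),t\in T\}$. Here $\Pi$ is a Poisson process with intensity $\mu$, and $\sup\varnothing=0$. Equivalently, for every $I$,
$$\mathbb P\{X_I\le y\}=\exp\bigl(-\mu\{F_I\not\le y\}\bigr),\qquad y\in(0,\infty)^I. \tag{2.1}$$

The vector $X_I$ has an *exponent measure* ([3]; [15], Proposition 5.8). This is a measure $\nu_I$ on $[0,\infty)^I\setminus\{0\}$ such that $V(y)=\nu_I\{x\not\le y\}$ is finite and $\mathbb P\{X_I\le y\}=e^{-V(y)}$ for all $y\in(0,\infty)^I$. It is unique: for $\delta>0$, its restriction to $\{x\not\le\delta\mathbf 1\}$ is a finite measure with distribution function $V(y\wedge\delta\mathbf 1)-V(y)$.

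### 2.2. The i.d. case

All i.d. processes below have no Gaussian component. Let $a(u)=\max(-1,\min(u,1))$, and suppose that $\int1\wedge f_t^2\,d\mu<\infty$ for all $t$. The family $\{f_t\}$ is a *spectral representation* of $X$ if $X$ has the law of the Poisson integrals of the $f_t$, compensated by $a(f_t)$ and shifted by constants $c(t)$. Equivalently, for every $I$ and $\theta\in\mathbb R^I$,
$$\mathbb E\,e^{\mathrm i\langle\theta,X_I\rangle}=\exp\Bigl\{\mathrm i\sum_{t\in I}\theta_tc(t)+\int\Bigl(e^{\mathrm i\langle\theta,F_I\rangle}-1-\mathrm i\sum_{t\in I}\theta_ta(f_t)\Bigr)d\mu\Bigr\}. \tag{2.2}$$

By the Lévy–Khintchine theorem ([19], Theorem 8.1), there are unique constants $c(t)$, $t\in I$, and a unique *Lévy measure* $\nu_I$ on $\mathbb R^I\setminus\{0\}$, integrating $1\wedge|x|^2$, such that (2.2) holds for the coordinate functions under $\nu_I$. The choice of truncation affects only the constants. Taking $\theta$ supported at $t$ shows that $c(t)$ depends only on the law of $X(t)$.

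### 2.3. Existence and uniqueness of minimal representations

From now on $X$ is a process of either kind. We regard $\nu_I$ as a $\sigma$-finite measure on $\mathbb R^I$ with no mass at the origin. The origin contributes nothing to (2.1) or (2.2). Therefore, by the uniqueness of $\nu_I$, a family $\{f_t\}$ is a spectral representation of $X$ if and only if
$$\mu\circ F_I^{-1}=\nu_I\quad\text{on }\mathbb R^I\setminus\{0\},\text{ for every }I. \tag{2.3}$$
The conditions imposed above on each $f_t$ follow from the case $I=\{t\}$. For $I\subset J$, the coordinates $x_t$, $t\in I$, represent $X_I$ on $(\mathbb R^J,\nu_J)$. Hence
$$\text{the projection of }\nu_J\text{ to }\mathbb R^I\text{ agrees with }\nu_I\text{ on }\mathbb R^I\setminus\{0\}. \tag{2.4}$$

The next three definitions are those of [10].

**Definition 2.1.** The process $X$ satisfies *Condition S* if, for some countable $T_0\subset T$, each $X(t)$ is a limit in probability of a sequence from $\{X(s),s\in T_0\}$.

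**Definition 2.2.** A spectral representation has *full support* if every $B\in\mathcal B$ on which each $f_t$ vanishes a.e. is null. It is *minimal* if, in addition, every set in $\mathcal B$ differs by a null set from a set in $\sigma(F)=\sigma\{f_t,t\in T\}$.

**Definition 2.3.** A *Borel space* is a measurable space isomorphic to a Polish space with its Borel sets. A measurable map $\Phi:\Omega_2\to\Omega_1$ is *measure-preserving* if $\mu_2\circ\Phi^{-1}=\mu_1$. It is an *isomorphism* if, moreover, it restricts to a bimeasurable bijection between sets of full measure.

The following two theorems contain Theorems 2.8 and 2.14 of [10] and Theorems 2.11 and 2.17 of [10], respectively.

**Theorem 2.4.** *Under Condition S, the process $X$ has a minimal spectral representation on $[0,1]$ with a $\sigma$-finite measure on the Borel sets.*

**Theorem 2.5.** *Let $\{f_t^{(i)}\}$ be spectral representations of $X$ on $(\Omega_i,\mathcal B_i,\mu_i)$, with path maps $F_i$, $i=1,2$. Assume that the first is minimal, that $\Omega_1$ is Borel, and that the second has full support.*

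(i) *There is a measurable $H:\mathbb R^T\to\Omega_1$ with $H\circ F_1=\mathrm{id}$ a.e. For any such $H$, the map $\Phi=H\circ F_2$ is measure-preserving and*
$$f_t^{(2)}=f_t^{(1)}\circ\Phi\quad\mu_2\text{-a.e., for every }t\in T. \tag{2.5}$$
*Every measure-preserving map satisfying (2.5) equals $\Phi$ a.e.*

(ii) *If the second representation is also minimal and $\Omega_2$ is Borel, then $\Phi$ is an isomorphism.*

### 2.4. Convergence in probability

For $\varepsilon>0$ and $s,t\in T$, let
$$\Delta_\varepsilon(s,t)=\nu_{\{s,t\}}\{|x_s-x_t|>\varepsilon\}.$$
By (2.3), this equals $\mu\{|f_s-f_t|>\varepsilon\}$ in every spectral representation. We need only the following one-sided continuity statement. The full equivalences between convergence of integrals and of integrands are in [2, 10].

**Proposition 2.6.** *If $X(t_n)\to X(t)$ in probability, then $\Delta_\varepsilon(t_n,t)\to0$ for every $\varepsilon>0$.*

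## 3. Flow representations of stationary processes

### 3.1. Existence and uniqueness of the flow

Let $T=\mathbb Z^d$ or $\mathbb R^d$. Following Section 3.1 of [10], a *flow* on $(\Omega,\mathcal B,\mu)$ is a family of isomorphisms $\tau_t:\Omega\to\Omega$ such that $\tau_0=\mathrm{id}$ a.e. and, for all $t,u$, $\tau_t\circ\tau_u=\tau_{t+u}$ a.e. It is *measurable* if $(t,\omega)\mapsto\tau_t(\omega)$ is jointly measurable. It *generates* the representation $\{f_t\}$ if $f_t=f_0\circ\tau_t$ a.e. for each $t$.

The next two theorems are Theorems 3.1 and 3.5 of [10], together with the existence statement of Corollary 3.4 there.

**Theorem 3.1.** *Let $X$ be stationary and stochastically continuous. Then $X$ has a minimal spectral representation on a Borel space, and every such representation is generated by a measurable flow. In the i.d. case, $c(t)$ is constant.*

*Proof.* Condition S holds with $T_0=T\cap\mathbb Q^d$, so Theorem 2.4 gives the first claim. The number $c(t)$ depends only on the law of $X(t)$, so it is constant.

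Let $\{f_t\}$ be any minimal representation on a Borel space. We first make it jointly measurable by Doob's discretization [6]; this is needed only for $T=\mathbb R^d$. Stationarity gives $\Delta_\varepsilon(s,t)=\Delta_\varepsilon(s-t,0)$. By Proposition 2.6, there are $\delta_n>0$ such that
$$\mu\{|f_s-f_t|>2^{-n}\}\le2^{-n}\quad\text{whenever }|s-t|_\infty\le\delta_n.$$
Let $[t]_n$ be $t$ rounded down to the grid $\delta_n\mathbb Z^d$. By the Borel–Cantelli lemma, $f_{[t]_n}\to f_t$ a.e. for every $t$. Replace $f_t$ by this limit where it exists in $\mathbb R$, and by $0$ elsewhere. Each $f_t$ changes only on a null set, which affects neither the hypotheses nor the conclusion. The new family is jointly measurable.

Take $H$ as in Theorem 2.5 for this family, and define
$$\tau_t(\omega)=H\bigl((f_{s+t}(\omega))_{s\in T}\bigr). \tag{3.1}$$
This is jointly measurable, since $H$ is measurable and so is each coordinate $(t,\omega)\mapsto f_{s+t}(\omega)$. By stationarity, $\{f_{s+t},s\in T\}$ is another minimal representation of $X$. Theorem 2.5 shows that $\tau_t$ is an isomorphism, and that it is the a.e. unique measure-preserving map with
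$$f_s\circ\tau_t=f_{s+t}\quad\text{a.e., for every }s. \tag{3.2}$$
The map $\tau_t\circ\tau_u$ is measure-preserving and satisfies (3.2) with $t+u$ in place of $t$. Thus it equals $\tau_{t+u}$ a.e. Finally, $\tau_0=H\circ F=\mathrm{id}$ a.e., and (3.2) with $s=0$ shows that the flow generates $\{f_t\}$. ∎

**Theorem 3.2.** *Let $\{f_t^{(i)}\}$, $i=1,2$, be minimal representations of a stationary process $X$ on Borel spaces $\Omega_i$, generated by flows $\{\tau_t^{(i)}\}$. There is an a.e. unique isomorphism $\Phi:\Omega_1\to\Omega_2$ such that*
$$f_0^{(1)}=f_0^{(2)}\circ\Phi\quad\text{and}\quad\Phi\circ\tau_t^{(1)}=\tau_t^{(2)}\circ\Phi\qquad\text{a.e., for every }t. \tag{3.3}$$

*Proof.* Theorem 2.5, with the indices exchanged, gives an a.e. unique isomorphism $\Phi$ such that $f_s^{(1)}=f_s^{(2)}\circ\Phi$ a.e. for all $s$. Any solution of (3.3) has this property, which proves uniqueness.

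The maps $\Phi\circ\tau_t^{(1)}$ and $\tau_t^{(2)}\circ\Phi$ are measure-preserving, and both pull $f_s^{(2)}$ back to $f_{s+t}^{(1)}$ for every $s$. The family $\{f_{s+t}^{(1)},s\in T\}$ is a minimal representation of $X$. Hence the two maps agree a.e. by Theorem 2.5(i). ∎

**Example 3.3.** Let $f_t(\omega)=e^{-|t-\omega|}$ on $\mathbb R$ with Lebesgue measure. This represents a moving maximum or a moving average. One may take $H(x)=\frac12\bigl(1+\log^2x_0-\log^2x_1\bigr)$ when $x_0,x_1>0$, and $H(x)=0$ otherwise. Formula (3.1) then gives $\tau_t(\omega)=\omega-t$.

### 3.2. A model without exceptional sets

Mackey's theorem also supplies a model in which the group law holds at every point. The theorems above do not require this, but it follows quickly from (3.1) by the familiar embedding into a function space (cf. [13]).

Let $Y$ be the Polish space of Lebesgue classes of measurable functions $\mathbb R^d\to\mathbb R$, under local convergence in measure. The shifts $U_ty=y(\cdot+t)$ form a jointly continuous action on $Y$.

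**Proposition 3.4.** *For $T=\mathbb R^d$, the flow in Theorem 3.1 is isomorphic to $\{U_t\}$ on $(Y,m)$, for some invariant $\sigma$-finite measure $m$.*

*Proof.* Take $\{f_t\}$ jointly measurable and let $\Lambda(\omega)\in Y$ be the class of $t\mapsto f_t(\omega)$. By Fubini's theorem, the distance from $\Lambda(\omega)$ to any fixed $y$ is measurable in $\omega$, so $\Lambda$ is measurable. By (3.2) and Fubini's theorem, $\Lambda\circ\tau_t=U_t\circ\Lambda$ a.e. for every $t$. Thus $m=\mu\circ\Lambda^{-1}$ is invariant.

Let $h(y)$ be the tangent of the limit of the averages of $\arctan y$ over the balls $B(0,1/n)$. Put $h(y)=0$ if this limit does not exist in $(-\pi/2,\pi/2)$. The function $h$ is Borel. By Lebesgue's differentiation theorem and Fubini's theorem, $h\circ U_t\circ\Lambda=f_t$ a.e. for at least one $t$. For that $t$ we have $h\circ\Lambda\circ\tau_t=f_0\circ\tau_t$ a.e. Hence $h\circ\Lambda=f_0$ a.e., and so $h\circ U_t\circ\Lambda=f_t$ a.e. for every $t$.

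Consequently, $K(y)=H\bigl((h(U_ty))_{t\in T}\bigr)$ satisfies $K\circ\Lambda=\mathrm{id}$ $\mu$-a.e. It follows that $m\circ K^{-1}=\mu$ and that $\Lambda\circ K=\mathrm{id}$ $m$-a.e. So $m$ is $\sigma$-finite and $\Lambda$ is an isomorphism. ∎

## 4. Proofs

We use three standard facts.

* *Kolmogorov's theorem* [11]: a projective family of finite measures on the spaces $\mathbb R^I$ extends uniquely to $\mathbb R^T$.
* *The Doob–Dynkin lemma* ([11], Lemma 1.14): a $\sigma(F)$-measurable real function is a measurable function of $F$.
* *Kuratowski's theorem* ([12], Theorem 15.6): a Borel space is isomorphic to a Borel subset of $[0,1]$, and to $[0,1]$ itself if it is uncountable.

### 4.1. Two lemmas on the path space

Since $\nu_{\{t\}}$ is $\sigma$-finite, we can choose a Borel function $w_t:\mathbb R\to[0,1]$ which vanishes exactly at $0$ and satisfies $\int w_t\,d\nu_{\{t\}}\le1$. We view $w_t$ as a function of the coordinate $x_t$.

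As $w_t$ vanishes at the origin, (2.4) shows that the measures $w_t\nu_I$, $I\ni t$, are projective and have mass at most $1$. Let $\rho_t$ be their extension to $\mathbb R^T$. Note that $\rho_t\{x_t=0\}=0$.

**Lemma 4.1.** (i) *For all $s,t\in T$, $w_s\rho_t=w_t\rho_s$.*

(ii) *A family $\{f_t\}$ is a spectral representation of $X$ if and only if $w_t\,(\mu\circ F^{-1})=\rho_t$ for every $t$.*

*Proof.* Both measures in (i) have marginal $w_sw_t\nu_I$ whenever $s,t\in I$.

For a given $t$, the identity in (ii) holds if and only if it holds for all marginals with $I\ni t$. This means that $\mu\circ F_I^{-1}=\nu_I$ on $\{x_t\ne0\}$ for all such $I$. The sets $\{x_t\neq0\}$, $t\in I$, cover $\mathbb R^I\setminus\{0\}$, so the condition in (ii) is (2.3). ∎

Given a nonempty countable $S\subset T$, list it as $s_1,s_2,\dots$, with repetitions allowed, and put
$$W=\sum_{k\ge1}2^{-k}w_{s_k},\qquad\rho=\sum_{k\ge1}2^{-k}\rho_{s_k},\qquad\nu^S=\frac{\mathbf 1_{\{W>0\}}}{W}\,\rho. \tag{4.1}$$
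Here $\{W=0\}=\{x_s=0\text{ for all }s\in S\}$.

**Lemma 4.2.** *If two spectral representations of $X$ have full support, then $\mu_1\circ F_1^{-1}=\mu_2\circ F_2^{-1}$.*

*Proof.* Consider one of the representations and a finite measure $P$ equivalent to its measure $\mu$. For countable $S$, let $Z_S=\{f_s=0\text{ for all }s\in S\}$. The infimum of $P(Z_S)$ is attained, by the union of a minimizing sequence of sets $S$. For a minimizer $S$, adding an index $t$ cannot decrease $P(Z_S)$, so every $f_t$ vanishes a.e. on $Z_S$. By full support, $Z_S$ is null.

Let $S$ now be the union of minimizers for the two representations, and let $m_i=\mu_i\circ F_i^{-1}$. Then $W>0$ $m_i$-a.e., and $Wm_i=\rho$ by Lemma 4.1(ii). Hence $m_1=\nu^S=m_2$. ∎

### 4.2. Proof of Theorem 2.5

(i) Identify $\Omega_1$ with a Borel subset of $[0,1]$. By minimality, every measurable indicator on $\Omega_1$ agrees a.e. with a $\sigma(F_1)$-measurable one. By approximation with simple functions, the function $\omega\mapsto\omega$ also agrees a.e. with a $\sigma(F_1)$-measurable function. The Doob–Dynkin lemma gives a measurable $H:\mathbb R^T\to\mathbb R$ with $H\circ F_1=\mathrm{id}$ a.e. Wherever $H$ falls outside $\Omega_1$, redefine it to be a fixed point of $\Omega_1$.

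Let $\Phi=H\circ F_2$, and let $m$ be the common measure in Lemma 4.2. Then
$$\mu_2\circ\Phi^{-1}=m\circ H^{-1}=\mu_1\circ(H\circ F_1)^{-1}=\mu_1.$$
The measurable set $\{x:f_t^{(1)}(H(x))\ne x_t\}$ has a null preimage under $F_1$, so it is $m$-null. Its preimage under $F_2$ is therefore null as well, which is (2.5).

Let $\Phi'$ be another measure-preserving map satisfying (2.5). Since $H$ depends on only countably many coordinates,
$$\Phi=H\circ F_2=H\circ F_1\circ\Phi'=\Phi'\quad\mu_2\text{-a.e.}$$

(ii) Exchanging the indices gives a measure-preserving $\Psi:\Omega_1\to\Omega_2$ with $f_t^{(1)}=f_t^{(2)}\circ\Psi$ a.e. Then $\Phi\circ\Psi$ preserves $\mu_1$ and leaves every $f_t^{(1)}$ unchanged a.e. Apply the uniqueness in (i) with both representations equal to the first. This gives $\Phi\circ\Psi=\mathrm{id}$ a.e., and likewise $\Psi\circ\Phi=\mathrm{id}$ a.e. Thus $\Phi$ and $\Psi$ are mutually inverse between the measurable sets $\{\Psi\circ\Phi=\mathrm{id}\}$ and $\{\Phi\circ\Psi=\mathrm{id}\}$, both of full measure. ∎

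### 4.3. Proof of Proposition 2.6

Since $\Delta_\varepsilon(t,t)=0$, we consider $s\ne t$ and write $\nu=\nu_{\{s,t\}}$.

*The max-i.d. case.* Realize $(X(s),X(t))$ as the coordinatewise supremum of a Poisson process with intensity $\nu$ on $[0,\infty)^2$. Let
$$D=\{x_s\vee x_t>\varepsilon\},\qquad A=\{|x_s-x_t|>2\varepsilon\}\subset D.$$
With probability $\nu(A)e^{-\nu(D)}$, exactly one Poisson point lies in $D$ and that point lies in $A$. All other points then have both coordinates at most $\varepsilon$, so $|X(s)-X(t)|>\varepsilon$. By (2.1),
$$\Delta_{2\varepsilon}(s,t)\,\mathbb P\{X(s)\vee X(t)\le\varepsilon\}\le\mathbb P\{|X(s)-X(t)|>\varepsilon\}.$$
For $s=t_n$ the right side tends to $0$. The probability on the left has lower limit at least $\mathbb P\{X(t)\le\varepsilon/2\}$, which is positive because $\operatorname{essinf}X(t)=0$.

*The i.d. case.* We use the usual averaging of characteristic functions. Let $\varphi_s$ be the characteristic function of $X(s)-X(t)$. By (2.2),
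$$-\log|\varphi_s(\theta)|=\int\bigl(1-\cos\theta(x_s-x_t)\bigr)\,d\nu.$$
Integrating over $\theta\in[0,1]$ gives
$$\Delta_\varepsilon(s,t)\,\inf_{|u|>\varepsilon}\Bigl(1-\frac{\sin u}{u}\Bigr)\le-\int_0^1\log|\varphi_s(\theta)|\,d\theta.$$
The infimum is positive, and $\varphi_{t_n}\to1$ uniformly on $[0,1]$. ∎

### 4.4. Proof of Theorem 2.4

Use (4.1) with $S=T_0$ and write $\nu=\nu^{T_0}$. This measure is $\sigma$-finite, since $\nu\{W=0\}=0$ and $\nu\{W>1/n\}\le n$.

Fix $t\in T$. By Condition S and Proposition 2.6, there are $t_n\in T_0$ with $\Delta_{2^{-n}}(t_n,t)\le2^{-n}$. If $t\in T_0$, take $t_n=t$. For every $s\in T$, the bound $w_s\le1$ and (2.4) give
$$\rho_s\{|x_{t_n}-x_t|>2^{-n}\}\le\Delta_{2^{-n}}(t_n,t)\le2^{-n}.$$
By the Borel–Cantelli lemma,
$$x_{t_n}\to x_t\quad\rho_s\text{-a.e., for every }s\in T. \tag{4.2}$$

First take $s=t$ in (4.2). On $\{W=0\}$ all the $x_{t_n}$ vanish, so $x_t=0$ $\rho_t$-a.e. on this set. Since $\rho_t\{x_t=0\}=0$, we get $\rho_t\{W=0\}=0$. Lemma 4.1(i) gives $w_t\rho=W\rho_t$, and therefore
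$$w_t\nu=\mathbf 1_{\{W>0\}}\rho_t=\rho_t.$$
By Lemma 4.1(ii), the coordinate functions on $(\mathbb R^T,\nu)$ are a spectral representation of $X$.

Next take $s\in T_0$ in (4.2), which yields $x_{t_n}\to x_t$ $\nu$-a.e. Let $\pi:\mathbb R^T\to\mathbb R^{T_0}$ be the projection and put $\mu=\nu\circ\pi^{-1}$. Since $W$ is a function of $\pi$, the measure $\mu$ is $\sigma$-finite and $\mu\{0\}=0$. For $y\in\mathbb R^{T_0}$, define $f_t(y)=\lim_ny_{t_n}$ if this limit exists in $\mathbb R$, and $f_t(y)=0$ otherwise. Then $f_t\circ\pi=x_t$ $\nu$-a.e., so $\{f_t\}$ satisfies (2.3) on $(\mathbb R^{T_0},\mu)$.

The functions $f_t$, $t\in T_0$, are the coordinates of $\mathbb R^{T_0}$. They generate its Borel $\sigma$-algebra and vanish simultaneously only at the origin. Hence the representation is minimal. Kuratowski's theorem transfers it to $[0,1]$. ∎
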